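# A short proof that Darboux integrable diagonal systems are semi-Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agafonov proved that a strictly hyperbolic diagonal system of hydrodynamic type which is Darboux integrable, at any order, is semi-Hamiltonian. We give a short, self-contained proof. In a suitable coframe, the obstruction to a Riemann invariant is a single coefficient, and each prolongation multiplies it by the same nonzero factor. We also give direct proofs of Agafonov's two companion theorems, on commuting flows and on Laplace sequences.

## 1. The theorem and earlier work

Consider a system
$$u^k_t=\lambda^k(u)\,u^k_x,\qquad k=1,\dots,n, \tag{1}$$
whose speeds $\lambda^k$ are smooth and pairwise distinct at every point. All considerations are local, and there is no summation convention. Put $\partial_k=\partial/\partial u^k$ and
$$a_{kl}=\frac{\partial_l\lambda^k}{\lambda^l-\lambda^k}\qquad(k\ne l). \tag{2}$$
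The system is *semi-Hamiltonian* [8] if $\partial_ja_{ik}=\partial_ka_{ij}$ for all distinct $i,j,k$.

Fix an index $i$. Let $D_x,D_t$ be the total derivatives on (1), and put
$$X=D_t-\lambda^iD_x .$$
An *$i$-invariant* is a smooth function $I$ of $x,t,u$ and finitely many $x$-derivatives of $u$ such that $XI=0$. Its *order* is that of the highest derivative on which it depends. The function $u^i$ is always an $i$-invariant. We call $I$ *extra* if $dI\wedge du^i\ne0$. The system is *Darboux integrable* if it has an extra $i$-invariant for every $i$.

These are the Riemann invariants of the $i$-th Monge distribution in [1]. Indeed, on the $r$-th prolongation that distribution is generated by a truncation of $X$ and the fields $\partial/\partial(D_x^ru^k)$, $k\neq i$. Splitting $XI=0$ with respect to the derivatives of order $r+1$ says exactly that these generators annihilate $I$.

**Theorem 1 (Agafonov [1]).** *If (1) has an extra $i$-invariant, of any order, then on its domain*
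$$R_{jk}:=\partial_ja_{ik}-\partial_ka_{ij}=0\qquad\text{for all } j,k\ne i .$$
*In particular, a Darboux integrable system is semi-Hamiltonian.*

The paper [1] also proves two companion results. A semi-Hamiltonian system has an extra $i$-invariant of order $r$ if and only if its linear system for commuting flows does. Moreover, the least such $r$ is the number of steps after which the Laplace sequences terminate. For scalar second-order hyperbolic equations, the analogous Laplace criterion is due to Sokolov–Zhiber, Anderson–Kamran and Juráš–Anderson [7, 2, 6].

**What is new.** The theorems are Agafonov's; our contribution is simpler proofs, with no added hypotheses.

The only earlier proof of Theorem 1 known to us is the one in [1]. It follows three families of coefficients through $r$ iterated Lie brackets, solves three inhomogeneous recurrences with binomial coefficients, and then checks several cancellations by direct computation. In Section 2 we follow one coefficient, which forms a geometric progression. That section is the entire proof and uses no outside result.

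Sections 3 and 4 prove the companion results. In Section 3 we show that, in suitable coordinates, the invariants of the two systems are the same functions. This replaces the comparison of bracket-generated distributions in [1]. Section 4 keeps the order-lowering induction of [1], but needs neither the classification of first-order invariants nor formulas for the transformed coefficients.

Expanding $dI$ in a coframe adapted to the linearized equation is an idea familiar from [2, 6]. Our coframe is in the spirit of those used in nonlinear control theory [3], with the $u^k$, $k\ne i$, as inputs.

## 2. Proof of Theorem 1

In this section the indices $j,k,l$ differ from $i$.

### Coordinates

By continuity, it suffices to work where $u^i_x\ne0$. Take $t$ and $s=u^i$ as independent variables, and $x$ and the $u^k$ as dependent variables. The total derivatives with respect to $t$ and $s$ are the commuting operators $X$ and $Y=(u^i_x)^{-1}D_x$. The new jet coordinates are
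$$t,\quad s,\quad x_m=Y^mx,\quad v^k_m=Y^mu^k\qquad(m\ge0),$$
and (1) becomes
$$Xx=-\lambda^i,\qquad Yu^k=c_k\,Xu^k,\qquad\text{where } c_k=\frac{x_1}{\lambda^k-\lambda^i}.$$
The $c_k$ are nonzero and pairwise distinct.

Let $\mathcal F_m$ be the ring of functions of order at most $m$. We have $Xx_m=-Y^m\lambda^i\in\mathcal F_m$ and $Xv^k_m=Y^m(v^k_1/c_k)$. Hence for $f\in\mathcal F_m$, both $Xf$ and $Yf$ lie in $\mathcal F_{m+1}$, and
$$\frac{\partial (Yf)}{\partial v^j_{m+1}}=\frac{\partial f}{\partial v^j_m},\qquad
\frac{\partial (Xf)}{\partial v^j_{m+1}}=\frac1{c_j}\frac{\partial f}{\partial v^j_m}. \tag{3}$$

### The coframe

From now on in this section, one-forms are taken modulo $ds$ and $dt$. The operators $X$ and $Y$ act on them as Lie derivatives, for example $X(f\,dg)=(Xf)\,dg+f\,d(Xg)$. This is well defined because both annihilate $ds$ and $dt$. We write $\langle\cdots\rangle_m$ for the span over $\mathcal F_m$.

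**Lemma 1.** *There are one-forms $\theta_m$ and functions $B_{mk}\in\mathcal F_m$, for $m\ge0$, such that:*

**(a)** *$\theta_m-dx_m$ is a combination of the $dv^k_q$ with $q<m$;*

**(b)** *$X\theta_m-\sum_kB_{mk}\,du^k\in\langle\theta_0,\dots,\theta_m\rangle_m$;*

**(c)** *for $m\ge1$ and $j\ne k$,*
$$\frac{\partial B_{mk}}{\partial v^j_m}=(\lambda^j-\lambda^i)\Bigl(1-\frac{c_k}{c_j}\Bigr)^{m-1}R_{jk}.$$

*Proof.* Start with $\theta_0=dx$ and $B_{0k}=-\partial_k\lambda^i$. Whenever $\theta_m$ and $B_{mk}$ have been found, define
$$\theta_{m+1}=Y\theta_m-\sum_kc_kB_{mk}\,du^k. \tag{4}$$
This recursion preserves (a).

*The case $m=1$.* Put $\alpha=\sum_ka_{ik}\,du^k$, $A=\sum_ka_{ik}Xu^k$ and $\kappa=\partial_i\lambda^i$. Then
$$\theta_1=dx_1+x_1\alpha,\qquad Xx_1=-\kappa-x_1A,\qquad X\alpha-dA=\sum_{j,k}R_{jk}\,(Xu^j)\,du^k .$$
The first two identities give
$$X\theta_1=-A\theta_1-d\kappa-\kappa\alpha+x_1(X\alpha-dA).$$
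Since $x_1Xu^j=(\lambda^j-\lambda^i)v^j_1$, statements (b) and (c) hold with
$$B_{1k}=\sum_j(\lambda^j-\lambda^i)R_{jk}\,v^j_1-\partial_k\kappa-a_{ik}\kappa .$$

*From $m\ge1$ to $m+1$.* We compute modulo
$$\mathcal M=\langle\theta_0,\dots,\theta_{m+1}\rangle_{m+1}+\langle du^l: l\neq i\rangle_m .$$
By (4), $Y$ maps $\langle\theta_0,\dots,\theta_m\rangle_m$ into $\mathcal M$. Since $c_k$ depends only on $x_1$ and $u$, we also have
$$Xc_k\in\mathcal F_1,\qquad (Y-c_kX)\,du^k=(Xu^k)\,dc_k\in\langle\theta_1,\ du^l: l\neq i\rangle_1 .$$
Apply $X$ to (4), and use $XY=YX$, statement (b), and these facts:
$$X\theta_{m+1}\equiv\sum_k\bigl[Y(B_{mk}\,du^k)-X(c_kB_{mk}\,du^k)\bigr]
\equiv\sum_k\bigl((Y-c_kX)B_{mk}\bigr)\,du^k \pmod{\mathcal M}.$$
Thus (b) holds for $m+1$, with
$$B_{m+1,k}\in(Y-c_kX)B_{mk}+\mathcal F_m .$$
By (3),
$$\frac{\partial B_{m+1,k}}{\partial v^j_{m+1}}=\Bigl(1-\frac{c_k}{c_j}\Bigr)\frac{\partial B_{mk}}{\partial v^j_m},$$
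which proves (c). ∎

### End of the proof

Let $I$ be an extra $i$-invariant, and suppose that some $R_{jk}$ is nonzero at a point of its domain. Shrink the domain so that this $R_{jk}$ vanishes nowhere.

Put $w^l_m=X^mu^l$. By (3), $w^l_m-c_l^{-m}v^l_m$ lies in $\mathcal F_m$ and involves none of the variables $v_m$. Together with (a), this shows that the forms $\theta_m,dw^l_m$ are a basis. Indeed, they are triangular with respect to the ordering $dx_0,dv_0,dx_1,dv_1,\dots$. So we can write, with finite sums,
$$dI=\sum_mf_m\theta_m+\sum_{l,q}g_{lq}\,dw^l_q .$$
We have $X\,dI=0$. If $q$ were the largest index with some $g_{lq}\not\equiv0$, then by (b) the coefficient of $dw^l_{q+1}$ in $X\,dI$ would be $g_{lq}$. Hence all $g_{lq}$ vanish.

The $f_m$ do not all vanish identically. Otherwise $I=I(s,t)$ and $\partial_tI=XI=0$, so $I$ would not be extra. After shrinking again,
$$dI=\sum_{m=0}^rf_m\theta_m,\qquad f_r\ne0. \tag{5}$$
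The coefficient of $du^l$ in $X\,dI=0$ now gives
$$\sum_{m=0}^rf_mB_{ml}=0\qquad\text{for all } l\neq i. \tag{6}$$

If $r=0$, this says that all $\partial_l\lambda^i$ vanish. Then all $a_{il}$ vanish, contradicting $R_{jk}\ne0$.

Let $r\ge1$. By (a) and (5), $f_m=\partial I/\partial x_m$ and $\partial I/\partial v^j_r=0$. So no $f_m$ depends on $v^j_r$. Neither does $B_{mk}$ for $m<r$. Differentiating (6), for $l=k$, with respect to $v^j_r$ therefore gives
$$f_r\,(\lambda^j-\lambda^i)\Bigl(1-\frac{c_k}{c_j}\Bigr)^{r-1}R_{jk}=0 .$$
Every factor is nonzero. This contradiction proves Theorem 1. ∎

## 3. Commuting flows

Let $S$ be a linear system
$$\partial_l\mu^k=a_{kl}(u)\,(\mu^l-\mu^k),\qquad k\ne l. \tag{7}$$
With the coefficients (2), it describes the flows $u^k_\tau=\mu^k(u)u^k_x$ commuting with (1). For distinct $j,k,l$, cross-differentiation of (7) gives
$$C^k_{lj}(\mu^l-\mu^k)=C^k_{jl}(\mu^j-\mu^k),\qquad
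C^k_{lj}:=\partial_ja_{kl}-a_{kl}a_{lj}-a_{kj}a_{jl}+a_{kl}a_{kj}. \tag{8}$$
Call $S$ *compatible* if all $C^k_{lj}$ vanish. This implies $\partial_ja_{kl}=\partial_la_{kj}$. If (1) is semi-Hamiltonian, its system $S$ is compatible, because $C^k_{lj}=C^k_{jl}$ and $\mu=\lambda$ satisfies (8).

We use the standard fact that a compatible system is in involution [8]. Explicitly, its infinite prolongation has commuting total derivatives $D_1,\dots,D_n$, and the functions $u$ and $D_k^m\mu^k$ ($m\ge0$) are coordinates on it. An *$i$-invariant of $S$* is a function $J$ of finitely many of these coordinates with $D_kJ=0$ for all $k\ne i$. It is *extra* if $dJ\wedge du^i\neq0$.

For the rest of this section, $k,l\ne i$. Put $p_m=D_i^m\mu^i$. Since $D_i(\mu^k-p_0)=-a_{ki}(\mu^k-p_0)-p_1$, induction gives
$$Q_{mk}:=D_kp_m=D_i^m\bigl(a_{ik}(\mu^k-p_0)\bigr)=L_{mk}(u)\,(\mu^k-p_0)+K_{mk}(u,p_1,\dots,p_m)$$
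for certain functions $L_{mk}$ and $K_{mk}$.

An invariant $J$ cannot depend on any $D_k^m\mu^k$. For the largest such $m$, the derivative of $J$ with respect to this variable would be the coefficient of $D_k^{m+1}\mu^k$ in $D_kJ$. Splitting $D_kJ=0$ with respect to $\mu^k$, we see that the $i$-invariants of $S$ are exactly the functions $J(u,p_0,\dots,p_r)$ satisfying
$$\sum_mL_{mk}\frac{\partial J}{\partial p_m}=0,\qquad
\partial_kJ+\sum_mK_{mk}\frac{\partial J}{\partial p_m}=0\qquad(k\ne i). \tag{9}$$

**Theorem 2.** *A semi-Hamiltonian system (1) has an extra $i$-invariant of order $r$ if and only if its system $S$ does. More precisely, where $u^i_x\neq0$ there are functions $P_m$ of order $m$ such that the $i$-invariants of (1) are locally exactly the functions $J(u,P_0,\dots,P_r)$, with $J$ an $i$-invariant of $S$.*

*Proof.* We use the notation of Section 2. As in [1], the substitution comes from Tsarev's hodograph formula [8]. Let a hat denote the substitution
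$$\mu^k\mapsto x+\lambda^kt,\qquad p_m\mapsto P_m,$$
where
$$P_0=x+\lambda^it,\qquad P_{m+1}=YP_m-\sum_k\widehat Q_{mk}\,Yu^k. \tag{10}$$
Thus
$$\widehat Q_{mk}=t(\lambda^k-\lambda^i)L_{mk}(u)+K_{mk}(u,P_1,\dots,P_m). \tag{11}$$
We find $P_1=x_1+t\,\partial_i\lambda^i$ and, by induction, $P_m-x_m\in\mathcal F_{m-1}$ for $m\ge1$. We claim that
$$XP_m=\sum_k\widehat Q_{mk}\,Xu^k. \tag{12}$$

For $m=0$ both sides equal $tX\lambda^i$. Assume (12) up to $m$, and put $Z_k=Y-c_kX$. The identity
$$Z_k\widehat f=\widehat{D_if}+\sum_{l\ne k}(c_l-c_k)(Xu^l)\,\widehat{D_lf}$$
holds for $f=u^1,\dots,u^n$. It holds for $f=p_0,\dots,p_m$ by (10) and (12). It holds for $f=\mu^k$ because $Z_kx+\lambda^kZ_kt=0$, so that both sides equal $tZ_k\lambda^k$. By the chain rule it holds for $f=Q_{mk}$. Applying $X$ to (10) now gives
$$XP_{m+1}=\sum_k(Z_k\widehat Q_{mk})\,Xu^k
=\sum_k\widehat Q_{m+1,k}\,Xu^k+\sum_{k\ne l}(c_l-c_k)(Xu^k)(Xu^l)\,\widehat{D_lD_kp_m}.$$
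The last sum vanishes by antisymmetry. This proves (12).

Take $t$, $u$, $P_m$ ($m\ge0$) and $w^k_m$ ($m\ge1$) as coordinates. This change is triangular and preserves order. By (12),
$$XI=\partial_tI+\sum_kw^k_1\Bigl(\partial_kI+\sum_m\widehat Q_{mk}\frac{\partial I}{\partial P_m}\Bigr)
+\sum_k\sum_{m\ge1}w^k_{m+1}\frac{\partial I}{\partial w^k_m}.$$
Suppose $XI=0$. Looking at the highest $w$-variables shows that $I$ depends on no $w^k_m$ with $m\ge1$. Then $\partial_tI$ and each bracket vanish separately. By (11), splitting the brackets with respect to $t$ gives exactly (9), with $P_m$ in place of $p_m$. Conversely, every solution of (9) gives a solution of $XI=0$.

The correspondence preserves order and the property of being extra. Finally, the image of $(u,P_0,P_1,\dots)$ contains the dense set $p_1\ne0$ (take $t=0$), so it meets the domain of every $J$. ∎

By Theorems 1 and 2, system (1) is Darboux integrable if and only if $S$ is compatible and has an extra $i$-invariant for every $i$.

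## 4. Laplace sequences

Let $S$ be any compatible system (7). The definition of the reduced Laplace transformation in [1] presupposes that each function of $u$ whose vanishing matters is either identically zero or nowhere zero. We work near a point where this holds. For sequences of bounded length, such points form an open dense set. Let $\nu(S)$ be the least order of an extra $i$-invariant over that point, with $\nu(S)=\infty$ if there is none.

**Reduction.** Let $N$ consist of $i$ and all $k$ with $a_{ik}\ne0$. For $z\notin N$ and $k\in N\setminus\{i\}$, the equation $C^i_{zk}=0$ reads $a_{ik}a_{kz}=0$. Hence $a_{kz}=0$ for all $k\in N$, and $\partial_za_{kl}=\partial_la_{kz}=0$ for distinct $k,l\in N$.

So the equations with indices in $N$ form a compatible system in the variables $u^k$, $k\in N$. It has the same $i$-invariants as $S$, since for $z\notin N$ the conditions (9) say only that $\partial_zJ=0$.

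**Transformation.** When $a_{ij}\neq 0$, put $b_{ij}=\partial_ia_{ij}/a_{ij}-a_{ji}$. If also $b_{ij}\ne0$, the *reduced $ij$-Laplace transformation* ([1]; compare [4, 5]) discards the indices outside $N$ and sets
$$\bar\mu^j=\mu^i,\qquad \bar\mu^i=\mu^i-\frac{D_i\mu^i}{b_{ij}},\qquad
\bar\mu^k=\mu^i+\frac{a_{ij}}{a_{ij}-a_{kj}}(\mu^k-\mu^i)\quad(k\ne i,j).$$
The definition in [1] also discards any $k$ with $a_{kj}\equiv a_{ij}$. No such $k$ exists, since $C^k_{ji}=0$ would then give $b_{ij}=0$.

**Lemma 2.** *The $\bar\mu^k$ satisfy a compatible system $\bar S$ of the form (7), and $\nu(S)=\nu(\bar S)+1$.*

*Proof.* We may assume that $N$ contains all indices. Put $U=\mu^i$ and $U_k=D_kU$, and write $[\cdots]$ for the span over functions of $u$. For $k\ne i$ we have $U_k=a_{ik}(\mu^k-U)$. Hence $D_lU_k\in[U_k,U_l]$ for all $k\neq l$, and $u$, $U$, $D_k^mU$ ($m\ge1$) are coordinates on the prolongation of $S$. Also, by (7),
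$$D_jU_i=b_{ij}U_j-a_{ij}U_i,\qquad
D_j(\mu^k-U)=\Bigl(\frac{a_{kj}}{a_{ij}}-1\Bigr)U_j-a_{kj}(\mu^k-U)\quad(k\ne i,j). \tag{13}$$

For every $k\ne j$, the difference $\bar\mu^k-U$ is a nonzero multiple of $U_k$, and (13) gives $D_j\bar\mu^k\in[U_k]$. So $D_j\bar\mu^k$ and $D_k\bar\mu^j$ are multiples of $\bar\mu^k-\bar\mu^j$. For distinct $j,k,l$, write
$$D_l\bar\mu^k=\beta(u)(\bar\mu^k-U)+\gamma(u)(\bar\mu^l-U).$$
Applying $D_j$ and reducing modulo $[U_k,U_l]$ gives $(\beta+\gamma)U_j=0$. Thus $\beta=-\gamma$, and the $\bar\mu^k$ satisfy a system $\bar S$ of the form (7).

The functions $u$ and $D_k^m\bar\mu^k$ are triangularly related to $u,U,D_k^mU$, so they too are coordinates. In particular, the $\bar\mu^k$ are independent, and (8) shows that $\bar S$ is compatible. Thus $S$ and $\bar S$ have the same infinite prolongation and the same total derivatives, and hence the same $i$-invariants.

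By Section 3, an extra invariant is a function of $u$ and the $\bar p_m=D_i^m\bar\mu^i$. It depends on some $\bar p_m$, since an invariant depending only on $u$ is a function of $u^i$. Finally,
$$\bar p_m\in-\frac{p_{m+1}}{b_{ij}}+[p_0,\dots,p_m],$$
so its order for $S$ exceeds its order for $\bar S$ by exactly one. ∎

An *$i$-sequence* $S=S_0,S_1,\dots$ is obtained by applying reduced $ij$-Laplace transformations for as long as possible, with any admissible $j$ at each step. It can stop in only two ways. Following [1], we say that it *terminates after $r$ steps* if either

1. all coefficients $a_{ik}$ of $S_r$ vanish; or
2. $S_{r-1}$ has some $a_{ik}\ne0$, and $b_{ik}=0$ for every such $k$.

**Theorem 3.** *For a compatible system $S$ and an integer $r\ge0$, the following are equivalent: $\nu(S)=r$; some $i$-sequence terminates after $r$ steps; every $i$-sequence terminates after $r$ steps.*

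*Proof.* Since $L_{0k}=a_{ik}$ and $K_{0k}=0$, equations (9) show that $\nu=0$ if and only if all $a_{ik}$ vanish. So in case 1, $\nu(S_r)=0$.

In case 2, the system $S_{r-1}$ satisfies $D_kp_1=-a_{ik}p_1$ for all $k\ne i$. This follows from the first identity in (13) when $a_{ik}\neq0$, and is clear otherwise. Since $\partial_ja_{ik}=\partial_ka_{ij}$, there is a function $H(u)>0$ with $\partial_k\log H=a_{ik}$ for all $k\neq i$. Then $Hp_1$ is an extra invariant, so $\nu(S_{r-1})=1$.

In both cases Lemma 2 gives $\nu(S)=r$.

Conversely, let $\nu(S)=r$. By Lemma 2, no $i$-sequence is infinite. Each therefore terminates after some number $r'$ of steps, and $r'=\nu(S)=r$ by what we have just proved. ∎
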